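\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\g{\mathfrak g}
\renewcommand\b{\mathfrak b}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
\newcommand\X{\mathfrak X}
\newcommand\D{\mathcal D}
\newcommand\T{\mathcal T}
\renewcommand\O{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\SL{\operatorname{SL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\rk{\operatorname{rk}}
\newcommand\pair[2]{\langle #1,#2^\vee\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Reductive group actions from Poisson brackets]
{Reductive group actions from Poisson brackets, and homogeneous spaces
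of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases}: reductive groups, homogeneous spaces,
complexity, colors, transvectants}
\thanks{{\it 2020 Mathematics Subject Classification.} 14M17, 14L30, 14M27}

\begin{document}
\begin{abstract}
Let $G$ be a connected reductive group with maximal unipotent subgroup $U$.
The algebra of $U$-invariants of an affine $G$-variety carries one Poisson
bracket for each simple root. For factorial varieties on which these brackets
are nonzero, we prove that the brackets determine the variety and can be
prescribed independently of each other. This holds in any complexity. As an
application we classify, by combinatorial data, the homogeneous spaces of
complexity one in which every simple root moves at least two colors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $K$ of characteristic zero.

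Let $G$ be a connected reductive group, $B=TU$ a Borel subgroup, $\Pi$ the set
of simple roots, and $e_\alpha,h_\alpha,f_\alpha$ ($\alpha\in\Pi$) Chevalley
generators. The {\it complexity} of a homogeneous space $G/H$ is the
transcendence degree of $K(G/H)^B$. The $B$-stable prime divisors of $G/H$ are
its {\it colors}. A root $\alpha\in\Pi$ {\it moves} a color if the color is not
stable under the minimal parabolic subgroup $P_\alpha$.

One would like to describe homogeneous spaces by invariants read off from their
$B$-semiinvariant functions. Losev \cite{L1} computed the first of these, the
Cartan space, for reductive $H$. It is as large as possible unless the Lie
algebra of $H$ has an ideal from an explicit list, so for most spaces finer
invariants are needed. In complexity zero a complete set of invariants, with
axioms describing their range, was proposed by Luna \cite{Lu}. The uniqueness
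part of his conjecture is proved in \cite{L2}. The existence part was completed
in \cite{BP} by a case-by-case construction; see \cite{CF} for another approach.
In complexity one the embeddings of a given homogeneous space are classified
\cite{LV,T1}, and so are the reductive subgroups $H$ \cite{Pa,AC}. We know of no
analogue of Luna's classification in positive complexity.

We obtain such an analogue in complexity one for the spaces satisfying
\begin{equation}\label{star}
\text{every simple root moves at least two colors.}\tag{$*$}
\end{equation}
Here $H$ need not be reductive or connected. Condition \eqref{star} passes from
$H$ to its subgroups. It holds, for instance, if $H$ has no open orbit on $G/P$
for any maximal parabolic subgroup $P$. The classification follows from an
existence and uniqueness theorem valid in arbitrary complexity, which we state
first.

To keep track of the characters of $H$ we fix a diagonalizable group $Q$, and
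write $\widehat M=M\times Q$ for $M\subset G$. Eigenvectors of $\widehat T$ are
called {\it homogeneous}. For such a vector $x$ we define $|x|_\alpha$ by
$h_\alpha x=|x|_\alpha x$. If $A$ is a commutative $\widehat G$-algebra, then
the {\it first transvectant}
\begin{equation}\label{eq:tr}
\{x,y\}_\alpha=|x|_\alpha\,x\,f_\alpha y-|y|_\alpha\,y\,f_\alpha x
\end{equation}
is a Poisson bracket of weight $-\alpha$ on $A^U$.

\begin{defi}
A $\widehat T$-algebra $R$ is {\it admissible} if it is a finitely generated
normal domain, its $T$-weights are dominant, and unique factorization holds in
the monoid of its nonzero homogeneous elements. A $\widehat G$-algebra $A$ is
{\it $B$-factorial} if it is a finitely generated normal domain and every
$\widehat B$-stable Weil divisor on $\Spec A$ is the divisor of a
$\widehat B$-eigenfunction.
\end{defi}

For trivial $Q$ both factoriality conditions amount to the usual one.

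\begin{defi}\label{def:br}
Let $R$ be admissible, $R^\alpha=\ker h_\alpha\subset R$, and let $k$ be an
algebraic closure of the fraction field of $R^\alpha$. An {\it $\alpha$-bracket}
is a $Q$-invariant $R^\alpha$-bilinear Poisson bracket of weight $-\alpha$ on
$R$ such that
$$R\otimes_{R^\alpha}k\cong k[v_1,v_2]^\Gamma$$
as graded Poisson algebras, for a finite group $\Gamma\subset\SL_2(k)$. The left
side is graded by $|\cdot|_\alpha$. On the right, $v_1,v_2$ have degree $1$ and
$\{v_1,v_2\}=1$.
\end{defi}

\begin{Thm}\label{thm:A}
\begin{itemize}
\item[(a)] Let $A$ be a $B$-factorial $\widehat G$-algebra such that no bracket
\eqref{eq:tr} is identically zero. Then $A^U$ is admissible and
$\{\cdot,\cdot\}_\alpha$ is an $\alpha$-bracket for each $\alpha\in\Pi$.
\item[(b)] Let $R$ be admissible, and for each $\alpha\in\Pi$ choose an
arbitrary $\alpha$-bracket on $R$. Then there is a $B$-factorial
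$\widehat G$-algebra $A$ with $A^U=R$ whose first transvectants are the chosen
brackets.
\item[(c)] Any $\widehat G$-algebra with the same $U$-invariants and the same
first transvectants is isomorphic to the algebra in {\rm (b)}, by a unique
isomorphism that is the identity on $R$.
\end{itemize}
\end{Thm}

The point of (b) is that no condition links the brackets of different roots.
The Serre relations, and all higher transvectants, come for free. The
$G$-algebras with given $U$-invariants are deformations of Popov's contraction
\cite{Po}, and they are parametrized by the moduli scheme of Alexeev and Brion
\cite{AB}. In that language, (b) says that the first order deformations given by
$\alpha$-brackets are jointly unobstructed.

We now describe the data that classify spaces of complexity one.

\begin{defi}\label{def:sys}
Let $G$ be semisimple and simply connected. A {\it system of complexity one}
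consists of the following.
\begin{enumerate}
\item A set $\D=\D_c\sqcup\bigsqcup_{p\in\PP^1}\D_p$, where $\D_c$ is finite and
each $\D_p$ is finite and nonempty, and integers $m_D\geqslant1$ for
$D\notin\D_c$. For almost all $p$ we require $\D_p=\{D\}$ with $m_D=1$. Let
$\Xi$ be the abelian group generated by $\D$, subject to the relations saying
that $F:=\sum_{D\in\D_p}m_DD$ does not depend on $p$.
\item A homomorphism $\omega:\Xi\to\X(T)$ such that every $\omega(D)$,
$D\in\D$, is dominant and nonzero. Put
$\D(\alpha)=\{D\in\D\mid\pair{\omega(D)}{\alpha}>0\}$.
\item For each $\alpha\in\Pi$, a finite formal combination $b_\alpha$ of
elements of $\D\setminus\D(\alpha)$ with nonnegative integer coefficients.
\item A subgroup $\Lambda\subset\Xi$ on which $\omega$ is injective.
\end{enumerate}
Each $\alpha\in\Pi$ must be of one of two types:
\begin{itemize}
\item[(I)] $\D(\alpha)$ consists of two elements $D^+,D^-\in\D_c$. Put
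$\sigma_\alpha=D^++D^--b_\alpha$.
\item[(II)] $\D(\alpha)$ consists of exactly one element $D_p$ from each $\D_p$.
Put $\sigma_\alpha=2F-\sum_p(F-D_p)-b_\alpha$.
\end{itemize}
In both cases we require $\sigma_\alpha\in\Lambda$ and
$\omega(\sigma_\alpha)=\alpha$. An isomorphism of systems is an automorphism of
$\PP^1$ together with a compatible bijection of the sets $\D$ that preserves
$m,\omega,b_\alpha,\Lambda$.
\end{defi}

\begin{Thm}\label{thm:B}
Let $G$ be semisimple and simply connected. Conjugacy classes of closed
subgroups $H\subset G$ such that $G/H$ has complexity one and satisfies
\eqref{star} are in bijection with isomorphism classes of systems of complexity
one. Under this bijection $\D$ is the set of colors, $\omega(\Lambda)$ is the
weight lattice of $G/H$, and $\X(H)=\Xi/\Lambda$.
\end{Thm}

\begin{Rem}
Here are three examples, all with $b_\alpha=0$.

For $G=\SL_2$ the condition $\omega(\sigma_\alpha)=\alpha$ is the
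Riemann--Hurwitz formula, and the theorem gives the finite subgroups of $\SL_2$.

For $\SL_3/T$ there are three special sets $\D_p=\{D_i,E_i\}$, $i=1,2,3$, with
$\omega(D_i)=\pi_1$, $\omega(E_i)=\pi_2$ and multiplicities $1$.

For $G=\SL_2^n$, $n\geqslant3$, take distinct points $p_1,\dots,p_n$ and
$\D_{p_i}=\{D_i,E_i\}$, with multiplicities $1$, $\omega(D_i)=\pi_i$,
$\omega(E_i)=\sum_{j\ne i}\pi_j$, and $\Lambda=\sum_\alpha\ZZ\sigma_\alpha$.
This gives a family of conjugacy classes with $n-3$ parameters. In general the
axioms do not involve the positions of the special points, so these can be
moved freely.
\end{Rem}

\begin{Rem}
Proposition \ref{prop:hom} below describes, in any complexity, the spaces with
\eqref{star} whose Cox ring is finitely generated. In complexity zero it gives a
case-free proof of the known classification of spherical spaces in which all
simple roots are spherical roots. Spaces in which some simple root moves at most
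one color are not treated here. They include all spaces of non-maximal rank, and
in complexity one their classification remains open.
\end{Rem}

\begin{Rem}
The trinomial presentation of $U$-invariants in complexity one is due to
Ponomareva and Vezier (see \cite{V}), and the algebras involved were studied in
\cite{HH}. What is new in Theorem \ref{thm:B} is which of them come from
homogeneous spaces, and in how many ways. Formula \eqref{eq:f} is Zagier's
construction of canonical Rankin--Cohen algebras \cite{Za}. The idea that
families of lines, one for each simple root, force a group action is suggested
by the characterization of flag varieties in \cite{OSWW}. The tower in Section
\ref{sec:tower} is modelled on Tanaka's prolongation \cite{Ta}.
\end{Rem}

\section{Basic properties of $\alpha$-brackets}\label{sec:one}
In this section $\alpha\in\Pi$ is fixed, and we write $e,h,f,|x|$ without the
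subscript. We call $|x|$ the degree of $x$.

Let $R$ be an admissible algebra with an $\alpha$-bracket. The divisor of a
homogeneous prime of $R$ is reduced, and $Q$ permutes its components
transitively \cite[\S2]{HH}. Let $R_+$ be the ideal spanned by the elements of
positive degree. Its zero set is isomorphic to $\Spec R^\alpha$, so it is
irreducible of codimension $2$. Let $Y_\alpha\subset\Spec R$ be the complement.
The letters $y,z$ denote nonzero homogeneous elements of $R_+$.

\begin{Lem}\label{lem:neg}
Let $r\in R^\alpha$ be homogeneous and nonzero.
\begin{enumerate}
\item Let $t\in R^\alpha$ be a homogeneous prime not dividing $r$, and $D$ a
component of its divisor. A regular function of negative degree on
$D\cap Y_\alpha\cap\{r\ne0\}$ is zero.
\item Suppose that for every $y$ we are given $\varphi_y\in R_{ry}$, all
homogeneous of the same weight and of negative degree, and that
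$\varphi_y-\varphi_z\in R_{yz}$. Then $\varphi_y\in R_y$ for all $y$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The function $t$ is nonzero on the zero set of $R_+$. So
$D\setminus Y_\alpha$ has codimension at least $2$ in $D$. Our function is
therefore integral over $K[D]_r$, which is nonnegatively graded.

(2) Let $t$ be a prime factor of $r$, let $r'$ be the part of $r$ prime to $t$,
and let $D$ be a component of the divisor of $t$. For $y$ prime to $t$, the
order $j$ of the pole of $\varphi_y$ along $D$ depends neither on $y$ nor on the
choice of $D$. If $j>0$, the functions $t^j\varphi_y|_D$ glue to a nonzero
function of negative degree on $D\cap Y_\alpha\cap\{r'\neq0\}$. This contradicts
(1).
\end{proof}

\begin{Prop}\label{prop:one}
There is a normal affine $\widehat L_\alpha$-variety $X_\alpha=\Spec A_\alpha$
with $A_\alpha^{U_\alpha}=R$, whose first transvectant is the given bracket, and
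such that:
\begin{enumerate}
\item The preimage $X_\alpha^+$ of $Y_\alpha$ is big in $X_\alpha$ and is a
$U_\alpha$-torsor over $Y_\alpha$. More precisely, $(A_\alpha)_y=R_y[u_y]$,
where $u_y=fy/(|y|y)$ and $eu_y=1$.
\item $A_\alpha\otimes_{R^\alpha}k\cong k[\SL_2/\Gamma]$.
\item Some nonzero homogeneous $r\in R^\alpha$ vanishes on
$X_\alpha\setminus X_\alpha^+$.
\end{enumerate}
\end{Prop}
Here and below an open subset is {\it big} if its complement has codimension at
least $2$.
\begin{proof}
Put $c_{yz}=\{y,z\}/(|y||z|yz)\in R_{yz}$. After base change from $R^\alpha$ to
$k$ we have the $U_\alpha$-torsor $\SL_2/\Gamma\to(k^2\setminus0)/\Gamma$. On it
the functions $u_y=fy/(|y|y)$ satisfy $eu_y=1$, $u_z-u_y=c_{yz}$ and
\begin{equation}\label{eq:f}
fx=\frac{\{y,x\}}{|y|y}+|x|u_yx\quad(x\in R_y\text{ homogeneous}),\qquad
fu_y=-u_y^2+M_y,
\end{equation}
where $M_y\in R_y\otimes k$ has degree $-4$. In particular $c_{yz}$ is a
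cocycle. So it defines a $\widehat T$-equivariant $U_\alpha$-torsor
$X_\alpha^+\to Y_\alpha$ with charts $\Spec R_y[u_y]$.

The formulas for $fu_y$ and $fu_z$ agree exactly when
$$M_z-M_y=c_{yz}^2+\{y,c_{yz}\}/(|y|y).$$
The right side lies in $R_{yz}$ and has weight $-2\alpha$. These equations have
only one solution of degree $-4$ over $k$, since $k[v_1,v_2]$ has no elements of
negative degree. By uniqueness, $(M_y)$ is defined over the fraction field of
$R^\alpha$ and is homogeneous of weight $-2\alpha$. It has a homogeneous common
denominator in $R^\alpha$, because finitely many charts cover $Y_\alpha$. By
Lemma \ref{lem:neg}(2), $M_y\in R_y$.

Hence $f$ is regular on $X_\alpha^+$, and $\mathfrak{sl}_2$ acts on
$A_\alpha:=K[X_\alpha^+]$. Flat base change gives (2), so the action is locally
finite. We have $A_\alpha^{U_\alpha}=K[Y_\alpha]=R$, so $A_\alpha$ is finitely
generated. The variety $X_\alpha^+$ is normal and quasiaffine, and (1) follows.
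By (2), the ideal $R_+A_\alpha$ meets $R^\alpha$ nontrivially, which gives (3).
\end{proof}

\begin{proof}[Proof of part (a) of Theorem \ref{thm:A}]
The algebra $R=A^U$ is finitely generated and normal \cite{Po}. Its homogeneous
elements are the $\widehat B$-eigenvectors in $A$, so it is admissible. Elements
of $R^\alpha$ are $\SL_2$-invariant, so the bracket is $R^\alpha$-bilinear. As
the bracket is nonzero, there are two non-associated homogeneous primes $y,z$ of
positive degree.

The common zero set of $y,z$ in $\Spec A$ is $B$-stable of codimension at least
$2$. So its $P_\alpha$-translates do not cover $\Spec A$. The $\SL_2$-modules
generated by $y,z$ give two binary forms over $A^{N_\alpha}$ with leading
coefficients $y,z$. We have just seen that their resultant is nonzero. It lies
in $R^\alpha$, and also in the ideal $(y,z)$ of $A^{N_\alpha}$.

Therefore $y,z$ have no common zero on the reduced $k$-scheme
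$\Spec(A^{N_\alpha}\otimes_{R^\alpha}k)$. In particular, no point of it is fixed
by a maximal torus of $\SL_2$. This scheme has only constant invariants, so it
has a unique closed orbit. The stabilizer $\Gamma$ of a point of that orbit is
reductive, hence finite. An orbit of dimension $3$ is not in the boundary of
another orbit, so the scheme equals $\SL_2/\Gamma$. It remains to take
$U_\alpha$-invariants.
\end{proof}

\section{Extension of torsors}\label{sec:ext}
Let $R$ be admissible, with an $\alpha$-bracket for each $\alpha\in\Pi$. Let $Y$
be the smooth locus of $\bigcap_\alpha Y_\alpha$, and let
$Z_\alpha\subset X_\alpha$ be the preimage of $Y$. Then $Y$ is big in $\Spec R$,
$Z_\alpha$ is big in $X_\alpha$, and $Z_\alpha\to Y$ is a $U_\alpha$-torsor.

\begin{defi}
A $\widehat B$-equivariant torsor over $Z_\alpha$ under a unipotent group is
{\it $\alpha$-complete} if it extends to a torsor over a big
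$\widehat L_\alpha$-stable open subset $X_\alpha^\circ\subset X_\alpha$. Let $X$
be such a torsor and $\overline X$ its extension. An equivariant torsor over $X$
under a vector group is {\it $\alpha$-complete} if it extends to $\overline X$
for a suitable choice of $X_\alpha^\circ$.
\end{defi}

An extension across codimension $2$ is the spectrum of the direct image of the
structure sheaf. So it is unique and equivariant. There is a largest open set
over which it exists, and this set is $\widehat B$-stable. We may always take
$X_\alpha^\circ$ smooth.

Completeness is used through the following lemma.

\begin{Lem}\label{lem:van}
Let $\delta\ne\alpha$ be a positive root with $\pair\delta\alpha\geqslant-1$. Let
$S\to Y$ be a $\widehat T$-equivariant $\mathbb G_a$-torsor whose equivariant
local sections differ by functions of weight $\mu=-\alpha-\delta$. If the
pull-back of $S$ to $Z_\alpha$ is $\alpha$-complete, then $S$ has an equivariant
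section.
\end{Lem}
\begin{proof}
Let $\O_\mu$ be the line bundle on the stack
$[X_\alpha^\circ/\widehat B_\alpha]$ whose sections are the eigenfunctions of
weight $\mu$. The extended torsor defines a class in $H^1(\O_\mu)$. The map
$[X_\alpha^\circ/\widehat B_\alpha]\to[X_\alpha^\circ/\widehat L_\alpha]$ is a
$\PP^1$-bundle, and $\O_\mu$ has degree $\pair\mu\alpha\leqslant-1$ on its
fibers. Bott's theorem for $\SL_2$ \cite{De} and the Leray spectral sequence
give $H^1(\O_\mu)\cong H^0(\O_{s_\alpha\mu-\alpha})$. The latter is the subspace
of $R$ of weight $s_\alpha\mu-\alpha=-s_\alpha\delta$. It is zero, since a
negative root is not dominant. So there is an equivariant section over
$X_\alpha^\circ$. It descends to a big open subset of $Y$, and then extends to
$Y$.
\end{proof}

Call a closed irreducible subvariety $C\subset X_\alpha$ {\it special} if it is
$B_\alpha$-stable, has codimension $2$, and is not $L_\alpha$-stable. Since
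$L_\alpha/B_\alpha=\PP^1$, a torsor is $\alpha$-complete if and only if it
extends over the generic point of every special subvariety. For this it is
enough to find a section over the punctured local spectrum, or over its preimage
in $\overline X$.

For the rest of the section fix $\alpha$, a simple root $\beta\neq\alpha$, and a
special subvariety $C\subset X_\alpha$. Put $a=\pair\alpha\beta\leqslant0$. The
set $D=L_\alpha C$ is a prime divisor. It is the only $L_\alpha$-stable prime
divisor containing $C$. Both $X_\alpha$ and $D$ are smooth at the generic point
of $C$, because their singular loci are $L_\alpha$-stable. Let $\O$ be the local
ring of $X_\alpha$ at $C$.

By Proposition \ref{prop:one}(1), $D$ lies over a $T$-stable prime divisor of
$\Spec R$. So a homogeneous prime $t\in R$ vanishes on $D$ to order one. Its
divisor on $X_\alpha$ is $L_\alpha$-stable. Hence $|t|_\alpha=0$, and $t$
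generates the ideal of $D$ in $\O$.

\begin{Lem}\label{lem:x}
There is a homogeneous prime $x\in R$ with $|x|_\alpha=0$ and $|x|_\beta>0$.
\end{Lem}
\begin{proof}
Otherwise $h_\beta$ annihilates $R^\alpha$, so it acts $k$-linearly on
$A_\alpha\otimes k=k[\SL_2/\Gamma]$. The element $h_\beta-\frac a2h_\alpha$
commutes with $\SL_2$, so it acts as an infinitesimal right translation. Hence
$h_\beta$ acts on $k[v_1,v_2]^\Gamma$ through a linear derivation of
$k[v_1,v_2]$ that commutes with $\Gamma$ and has trace $a\leqslant0$ on
$\langle v_1,v_2\rangle$. The $\Gamma$-norm of a linear eigenform is an
eigenvector in $R\otimes k$. So both eigenvalues on $\langle v_1,v_2\rangle$ are
nonnegative rational numbers, and therefore they are zero. Since $h_\beta$ is
diagonalizable on $R$, it is zero on $R$. This is impossible, as $R$ has a
$\beta$-bracket.
\end{proof}

\begin{Lem}\label{lem:horo}
Suppose that the vector field $e_\alpha$ vanishes on $C$. Let $\varphi\ne0$ be a
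$U_\alpha$-invariant rational function on $D$ with $h_\alpha\varphi=m\varphi$,
$m\geqslant0$. Then $\varphi$ is regular at the generic point of $C$, and
$f_\alpha\varphi=mu\varphi$ for a rational function $u$ independent of
$\varphi$.
\end{Lem}
\begin{proof}
Pull $\varphi$ back along the dominant map $\SL_2\times C\to D$,
$(g,c)\mapsto gc$. As a function of $g$ the result is $U_\alpha$-invariant on
both sides and has weight $m$. So it equals $g_{21}^m\varphi'(c)$, where
$\varphi'\in K(C)$. This gives the second claim. The pull-back has no pole along
the divisor $\{g_{21}=0\}$, which maps onto $C$. This gives the first claim.
\end{proof}

For a homogeneous $x\in R$ with $|x|_\beta>0$ put
$$x'=f_\beta x/|x|_\beta\in A_\beta,\qquad u_x^\beta=x'/x,\qquad
\partial_x=\{x,\cdot\}_\beta/|x|_\beta .$$
Then $\partial_x$ is a derivation of $R$, and on $R$ we have
\begin{equation}\label{eq:d}
xf_\beta=\partial_x+x'h_\beta .
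\end{equation}
There is a homogeneous $y_0\in R$ with $|y_0|_\beta>0$ that does not vanish on
$D$, because $Y_\beta$ is big. If $|t|_\beta>0$, then
\begin{equation}\label{eq:t}
t'=tu_{y_0}^\beta+\tau_0,\qquad
\tau_0=\frac{\{y_0,t\}_\beta}{|y_0|_\beta|t|_\beta\,y_0}\in R_{y_0}.
\end{equation}
So over $D$ the function $t'$ equals $\tau:=\tau_0|_D$. This is a
$U_\alpha$-invariant rational function on $D$ with
$h_\alpha\tau=-\pair\beta\alpha\tau$.

\begin{Lem}\label{lem:tau}
If $|t|_\beta>0$, then $\tau$ is regular at the generic point of $C$.
\end{Lem}
\begin{proof}
By Lemma \ref{lem:horo} we may assume that $e_\alpha$ does not vanish on $C$.
Then the quotient of the tangent sheaf of $X_\alpha$ by $e_\alpha$ is locally
free at the generic point of $C$. The derivation $\partial_t$ defines a section
of this quotient over $Z_\alpha$, and the section extends across $C$. By
\eqref{eq:d} it equals $-\tau h_\beta$ on $D$.

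Suppose that $\tau$ has a pole along $C$. Then $h_\beta$ is proportional to
$e_\alpha$ along $C$. So for some $\kappa\in\O/(t)$ the vector field
$\eta=h_\beta-\kappa e_\alpha$ on $D$ vanishes on $C$. Let $s$ be a uniformizer
of $\O/(t)$, and write $\eta s=\varepsilon s$. The fields $e_\alpha,h_\alpha$
preserve the ideal $(s)$, whereas $f_\alpha s$ is a unit. Apply the identity
$$[\eta,f_\alpha]=-af_\alpha-\kappa h_\alpha+(f_\alpha\kappa)e_\alpha$$
to $s$ and reduce modulo $s$. This gives $\varepsilon\equiv a\pmod s$.

Let $j\geqslant0$ be the order of $y_0|_D$ along $C$. Then
$|y_0|_\beta=\eta(y_0)/y_0\equiv ja\pmod s$. This is impossible, since
$|y_0|_\beta>0\geqslant ja$.
\end{proof}

\begin{Prop}\label{prop:ext}
The torsor $Z_\alpha\times_YZ_\beta\to Z_\alpha$ is $\alpha$-complete.
\end{Prop}
\begin{proof}
Suppose $|t|_\beta=0$. The $\SL_2$-invariant $x$ of Lemma \ref{lem:x} does not
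vanish on $D$, so it does not vanish on $C$. The equation $u_x^\beta=0$ defines
a section over the punctured spectrum of $\O$.

Suppose $|t|_\beta>0$. By Lemma \ref{lem:tau} there is $w\in\O$ with
$w|_D=\tau$. The equation $u_t^\beta=w/t$ defines a section away from $D$. By
\eqref{eq:t} the same section is given by $u_{y_0}^\beta=(w-\tau_0)/t$. So it is
also regular at the generic point of $D$.
\end{proof}

Let $W\cong\Spec\O\times\mathbb A^1$ be the extension of this torsor over
$\Spec\O$.

\begin{Prop}\label{prop:lift}
If $\pair\beta\alpha=-1$, then the derivation $f_\beta:R\to A_\beta$ extends to
a derivation $\O\to K[W]$.
\end{Prop}
\begin{proof}
Elements of $A_\beta$ are regular on $W$ by normality. Suppose first that
$e_\alpha$ does not vanish on $C$. As in Lemma \ref{lem:tau}, $f_\beta$ defines
a section over $W$ of the pull-back of the tangent sheaf modulo $e_\alpha$. It
lifts because $W$ is affine. So assume that $e_\alpha$ vanishes on $C$.

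Put $x=t$ if $|t|_\beta>0$. Otherwise take $x$ from Lemma \ref{lem:x}. Degrees,
the letters $y,z$, and the functions $u_y,c_{yz}$ refer to $\alpha$, as in
Section \ref{sec:one}. The derivation $\partial_x$ has degree $1$.

{\it Step 1.} We show that $\partial_x$ extends to a derivation $\partial$ of
$A_\alpha$. Take $r$ as in Proposition \ref{prop:one}(3). The set
$\{r\ne0\}\subset X_\alpha^+$ is affine, so $\partial_x$ extends to a
homogeneous derivation $\partial$ of $(A_\alpha)_r$. We have
$[e_\alpha,\partial]=\psi e_\alpha$, where $\psi$ has degree $1$. In a locally
finite $\mathfrak{sl}_2$-module every vector of positive weight lies in the
image of $e_\alpha$. So $\psi=e_\alpha\psi'$ with $\psi'$ homogeneous. Replacing
$\partial$ by $\partial-\psi'e_\alpha$, we get $[e_\alpha,\partial]=0$.

Now $\varphi_y:=\partial u_y$ lies in $R_{ry}$ and has degree $-1$, and
$\varphi_z-\varphi_y=\partial_xc_{yz}\in R_{yz}$. By Lemma \ref{lem:neg}(2),
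$\varphi_y\in R_y$. So $\partial$ is regular on $X_\alpha^+$, hence on
$X_\alpha$.

{\it Step 2.} Put $\vartheta=\partial+x'h_\beta$. By \eqref{eq:d} it extends
$xf_\beta$. If $|t|_\beta=0$, then $x$ is a unit of $\O$ and $\vartheta/x$ is the
required derivation.

Let $x=t$. Over $D$ the derivation $\vartheta$ annihilates $R$. Evaluating it on
$u_y$, for $y$ prime to $t$, we see that over $D$
$$\vartheta=(\varphi_y-a\tau u_y)\,e_\alpha .$$
By Lemma \ref{lem:horo}, $u_y|_D=u$ does not depend on $y$. So $c_{yz}$ is
divisible by $t$ when $y,z$ are prime to $t$. Since $\partial_tt=0$, the
functions $\varphi_y|_D$ glue, and they vanish by Lemma \ref{lem:neg}(1). Also
$\tau$ has degree $1$, so $\tau u=f_\alpha\tau$, and this function is regular at
the generic point of $C$. Choose $w\in\O$ with $w|_D=-af_\alpha\tau$. Then
$(\vartheta-we_\alpha)/t$ is the required derivation.
\end{proof}

\section{Construction of the action}\label{sec:tower}
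In this section we prove parts (b) and (c) of Theorem \ref{thm:A}. We build a
$U$-torsor over $Y$ one height at a time, together with the vector fields
$f_\alpha$. We need one fact about roots.

\begin{Lem}\label{lem:root}
For a positive root $\gamma$ there is at most one $\alpha\in\Pi$ such that
$\gamma-\alpha$ is a root and $\pair{\gamma-\alpha}\alpha\leqslant-2$.
\end{Lem}
\begin{proof}
Let $\alpha\ne\alpha'$ be two such roots. Both are short and lie in the
component containing $\gamma$, so this component is not $G_2$. Normalize
$(\alpha,\alpha)=2$. Then $(\gamma,\alpha)=(\gamma,\alpha')=0$ and
$(\gamma,\gamma)=2$. So $(\gamma-\alpha,\gamma-\alpha')=2+(\alpha,\alpha')>0$,
and $\alpha'-\alpha$ is a root. This is absurd.
\end{proof}

For each non-simple positive root $\gamma$ choose $\alpha(\gamma)\in\Pi$ such
that $\gamma-\alpha(\gamma)$ is a root. If Lemma \ref{lem:root} provides a simple
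root, choose that one.

Let $U^n\subset U$ be generated by the root subgroups of height at least $n$.
Put $X_0=Y$, and let $X_1$ be the fiber product of all $Z_\alpha$ over $Y$. We
construct $\widehat B$-varieties $X_n$ such that $X_n\to Y$ is a torsor under
$U/U^{n+1}$ and $X_n/U^n=X_{n-1}$. Let $\pi:X_n\to X_{n-1}$ be the projection.

An {\it $\alpha$-frame} on $X_n$ is a $\widehat B$-equivariant map of vector
bundles
$$\theta_\alpha:X_n\times\p_\alpha\to\pi^*TX_{n-1},\qquad
\p_\alpha=\b\oplus Kf_\alpha,$$
whose restriction to $\b$ is given by the action of $B$ on $X_{n-1}$. By
induction on $n\geqslant1$ we construct $X_n$ together with an $\alpha$-frame for
every $\alpha$, in such a way that $X_n\to Z_\beta$ is $\beta$-complete for every
$\beta$. For $n=1$ the frames come from the derivations
$f_\alpha:R\to A_\alpha$, and completeness is Proposition \ref{prop:ext}. Suppose
that $X_n$ and its frames are constructed.

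{\it Step 1. Torsors of lifts.} Let $\T_\alpha$ be the variety of pairs
$(q,\theta)$, where $q\in X_n$ and $\theta:\p_\alpha\to T_qX_n$ is a linear map
that extends the action of $\b$ and satisfies
$d\pi\circ\theta=\theta_\alpha(q)$. The group $\widehat B$ acts on it by
$$b(q,\theta)=(bq,\ db\circ\theta\circ\Ad b^{-1}).$$
Changing $\theta(f_\alpha)$ makes $\T_\alpha$ a torsor over $X_n$ under
$\ker d\pi=\bigoplus_\delta Ke_\delta$, where $\delta$ runs over the roots of
height $n$. So $\T_\alpha$ is the fiber product over $X_n$ of equivariant
$\mathbb G_a$-torsors $\T_{\alpha,\delta}$.

The group $U^{n+2}$ acts trivially on $\T_\alpha$. If $\gamma$ has height $n+1$,
then $\exp(ce_\gamma)$ acts as translation by $-c[e_\gamma,f_\alpha]$. Hence
\begin{equation}\label{eq:shift}
U_\gamma\text{ acts on }\T_{\alpha,\delta}\text{ freely if }
\gamma=\alpha+\delta,\text{ and trivially otherwise.}
\end{equation}

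{\it Step 2. Equivariant maps to $\T_{\alpha,\delta}$.} Let $X'\to Y$ be a
$\widehat T$-equivariant torsor under a quotient of $U$, with an equivariant map
to $X_n$. Suppose that $U$ acts on $\T_{\alpha,\delta}$ through this quotient.
Then $\widehat B$-equivariant maps $X'\to\T_{\alpha,\delta}$ over $X_n$ are the
equivariant sections of the $\mathbb G_a$-torsor
$$S=(X'\times_{X_n}\T_{\alpha,\delta})/U\to Y.$$
Two of them differ by an element of $R$ of weight $-\alpha-\delta$. So there is
at most one.

The pull-back of $S$ to $Z_\alpha$ is
$(X'\times_{X_n}\T_{\alpha,\delta})/N_\alpha$. It is $\alpha$-complete if $X'$
and $\T_{\alpha,\delta}$ are. In that case Lemma \ref{lem:van} shows that the map
exists, provided that $\delta\ne\alpha$ and $\pair\delta\alpha\geqslant-1$.

{\it Step 3. Every $\T_\beta$ is $\alpha$-complete for every $\alpha$.} Let
$n\geqslant2$. Over a smooth $X_\alpha^\circ$ the extensions form a torsor
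$\overline X_n\to\overline X_{n-1}$ of smooth varieties. The frame $\theta_\beta$
extends to $\overline X_n$, because $X_n$ meets $\overline X_n$ in a big subset.
So the definition of $\T_\beta$ makes sense over $\overline X_n$, which proves
the claim.

Let $n=1$. Then $\T_{\beta,\alpha}$ is the torsor of lifts of $f_\beta$ from $TY$
to $TZ_\alpha$. If it is $\alpha$-complete, then so is $\T_\beta$. Indeed, over
the local ring of a special subvariety we get a lift of $f_\beta$ to $TX_\alpha$.
It extends across codimension $2$, and then lifts along the smooth affine map
$\overline X_1\to X_\alpha^\circ$.

The torsor $\T_{\alpha,\alpha}$ has the section $f_\alpha$. So $\T_\alpha$ is
$\alpha$-complete for all $\alpha$. If $\pair\beta\alpha=-1$, then
$\T_{\beta,\alpha}$ is $\alpha$-complete by Proposition \ref{prop:lift}.

In the remaining cases $\pair\alpha\beta$ equals $0$ or $-1$. Put $X'=X_1$ in the
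first case and $X'=\T_{\alpha,\beta}$ in the second. By the cases already
treated, $X'$ is both $\alpha$-complete and $\beta$-complete, and
$\T_{\beta,\alpha}$ is $\beta$-complete. Step 2, applied to the simple root
$\beta$ and to $\delta=\alpha$, gives an equivariant map
$X'\to\T_{\beta,\alpha}$. In the first case this is a section. In the second it
is an isomorphism, by \eqref{eq:shift}. In both cases $\T_{\beta,\alpha}$ is
$\alpha$-complete.

{\it Step 4. The induction step.} Define $X_{n+1}$ to be the fiber product over
$X_n$ of the torsors $\T_{\alpha(\gamma),\gamma-\alpha(\gamma)}$, where $\gamma$
runs over the roots of height $n+1$. By \eqref{eq:shift} it is a torsor over $Y$
under $U/U^{n+2}$. By Step 3 it is $\beta$-complete for all $\beta$.

To give an $\alpha$-frame on $X_{n+1}$ lifting $\theta_\alpha$ is to give an
equivariant map $X_{n+1}\to\T_{\alpha,\delta}$ for each $\delta$ of height $n$.
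If $\delta=\alpha$, we use the vector field $f_\alpha$ on $Z_\alpha$. If
$\pair\delta\alpha\leqslant-2$, then $\gamma=\alpha+\delta$ is a root and
$\alpha(\gamma)=\alpha$, and we use the projection. In all other cases the map
exists by Steps 2 and 3. This completes the induction.

{\it Step 5. The action of $G$.} For large $n$ we obtain a $U$-torsor
$X=X_n=X_{n-1}$ over $Y$ and vector fields
$\tilde f_\alpha=\theta_\alpha(f_\alpha)$ on it. Put $A=K[X]$. Then $A^U=R$,
$A^{N_\alpha}=A_\alpha$, and $\tilde f_\alpha$ restricts to $f_\alpha$ on
$A_\alpha$. By equivariance, $\tilde f_\alpha$ is $Q$-invariant of weight
$-\alpha$, and $[\xi,\tilde f_\alpha]=[\xi,f_\alpha]\in\b$ for all
$\xi\in\mathfrak u$. In particular $e_\alpha,h_\alpha,\tilde f_\alpha$ define an
action of $\mathfrak{sl}_2$ on $A$.

This action is locally finite. To see this, let $A(j)$ be the subspace
annihilated by all products of $j+1$ elements of $\n_\alpha$. These subspaces
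are $\mathfrak{sl}_2$-stable and exhaust $A$. The map
$$A(j)/A(j-1)\to\Hom(\n_\alpha^{\otimes j},A_\alpha),\qquad
x\mapsto(\xi_1\otimes\dots\otimes\xi_j\mapsto\xi_1\cdots\xi_jx),$$
is injective and $\mathfrak{sl}_2$-equivariant. So $e_\alpha$ and
$\tilde f_\alpha$ are locally nilpotent on $A$.

Let $\beta\ne\alpha$ and $m=-\pair\beta\alpha$. The derivation $\tilde f_\beta$
commutes with $e_\alpha$ and has $h_\alpha$-weight $m$. So
$(\operatorname{ad}\tilde f_\alpha)^{m+1}\tilde f_\beta$ commutes with
$e_\alpha$ and has weight $-m-2$. Its restriction to a finite-dimensional
submodule $M\subset A$ is an $e_\alpha$-invariant vector of negative weight in
the locally finite module $\Hom(M,A)$. Hence it is zero.

Thus the Serre relations hold and $A$ is an integrable $\g$-module. So it is a
$\widehat G$-algebra with $A^U=R$ and with the given transvectants. It is normal,
and it is finitely generated because $R$ is. The quasiaffine variety $X$ is then
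big in $\Spec A$. So $\widehat B$-stable divisors on $\Spec A$ come from
$\widehat T$-stable divisors on $Y$, and $A$ is $B$-factorial. This proves (b).

{\it Step 6. Uniqueness.} Let $A'$ be as in (c). It is a finitely generated
domain \cite{Po}. Let $X'\subset\Spec A'$ be the preimage of $Y$. Every point of
$Y$ lies in a set $\{y\ne0\}$, where $y$ is homogeneous of regular dominant
weight. By the local structure theorem \cite{BLV},
$\Spec A'_y\cong U\times\Spec R_y$. So $X'\to Y$ is a $U$-torsor. The action of
$\g$ defines frames on $X'_n=X'/U^{n+1}$.

The functions $u_y$ identify $X'/N_\alpha$ with $Z_\alpha$. By \eqref{eq:f} the
resulting isomorphism $X_1'\cong X_1$ preserves frames. Suppose that
$X_n'\cong X_n$ with frames. The frames of $X'_{n+1}$ give equivariant maps
$X'_{n+1}\to\T_{\alpha,\delta}$, and hence an isomorphism of torsors
$X'_{n+1}\to X_{n+1}$. It preserves frames by the uniqueness in Step 2.

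So $X'\cong X$ compatibly with $\g$ and $\widehat B$. Then $A'$ is a
$\widehat G$-subalgebra of $A$ with the same $U$-invariants, and hence $A'=A$. An
equivariant map is determined by its restriction to $U$-invariants. This
completes the proof of Theorem \ref{thm:A}.

\section{Classification of homogeneous spaces}\label{sec:hom}
Here $G$ is semisimple and simply connected, so $K[G]$ is factorial and its
units are constant. For a closed subgroup $H$ let $H_0$ be the intersection of
the kernels of its characters. Put
$$Q=H/H_0,\qquad A=K[G/H_0],\qquad R=A^U .$$
The algebra $A$ is the Cox ring of $G/H$. The variety $G/H_0$ is quasiaffine, by
Chevalley's theorem.

For a color $D$ let $x_D\in K[G]$ be an equation of its preimage in $G$. It is a
homogeneous element of $R$. Its $T$-weight $\omega(D)$ is dominant and nonzero,
and $\alpha$ moves $D$ exactly when $|x_D|_\alpha>0$. The homogeneous elements of
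$R$ are the scalar multiples of monomials in the $x_D$. Every character of $H$
is the weight of a Laurent monomial in the $x_D$, because every homogeneous line
bundle on $G/H$ has a $B$-semiinvariant rational section.

\begin{Prop}\label{prop:hom}
The map $H\mapsto(Q,R,(\{\cdot,\cdot\}_\alpha)_\alpha)$ is a bijection between
\begin{enumerate}
\item conjugacy classes of subgroups $H$ that satisfy \eqref{star} and have
finitely generated $R$;
\item isomorphism classes of triples consisting of a diagonalizable group $Q$,
an admissible algebra $R$ with $R^T=K$ on which $Q$ acts faithfully, and an
$\alpha$-bracket on $R$ for each $\alpha\in\Pi$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $H$ be as in (1). Then $A$ is finitely generated, so $G/H_0$ is big in
$\Spec A$ and $A$ is $B$-factorial. Let $y,z$ be the equations of two colors
moved by $\alpha$. If $\{y,z\}_\alpha=0$, then $f_\alpha$ annihilates
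$y^{|z|_\alpha}/z^{|y|_\alpha}$, and the divisor of this function is
$P_\alpha$-stable. This is false. So Theorem \ref{thm:A}(a) gives a triple as in
(2). By part (c), the triple determines the open orbit $G/H_0$ with its
$Q$-action. Hence it determines $G/H$.

Conversely, take a triple as in (2), and let $A$ be given by Theorem
\ref{thm:A}(b). The equation of a $\widehat G$-stable effective divisor would lie
in $R^T=K$. So there is no such divisor, and $\widehat G$ has a big open orbit. A
$G$-invariant $Q$-eigenfunction on this orbit lies in $R^T$, so $G$ is transitive
on the orbit. Write it as $G/H_1$. The group $Q$ acts faithfully on it by
$G$-automorphisms, so $Q=H/H_1$ for a subgroup $H\subset N_G(H_1)$. Clearly
$H_0\subset H_1$. Since $A$ is $B$-factorial, the equations of all colors of
$G/H$ are $H_1$-invariant. So all characters of $H$ are trivial on $H_1$, and
$H_1=H_0$. The proof of Theorem \ref{thm:A}(a) shows that \eqref{star} holds.
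\end{proof}

Let $\D,m,\Xi$ be as in Definition \ref{def:sys}(1). For $p\in K$ put
$F_p=F_0-pF_\infty$, and define
$$R(\D)=K[F_0,F_\infty][x_D\mid D\in\D]\Big/
\Big(F_p-\prod_{D\in\D_p}x_D^{m_D}\ \Big|\ p\in\PP^1\Big).$$
By \cite[Theorem 1.1, Propositions 2.1 and 2.2]{HH}, this is a finitely generated
normal domain of dimension $\rk\Xi+1$. Its $\Xi$-homogeneous elements factor
uniquely, and the $x_D$ are pairwise non-associated primes. The homogeneous
fractions of weight zero form the field $K(F_0/F_\infty)$. So there are no other
homogeneous primes.

Let $\omega,\Lambda$ be as in parts (2) and (4) of the definition. Define $Q$ by
$\X(Q)=\Xi/\Lambda$. Then $\Xi$ embeds in $\X(\widehat T)$, and $R=R(\D)$ is an
admissible algebra with $R^T=K$ on which $Q$ acts faithfully. An element
$\sigma\in\Xi$ maps to $(\alpha,0)$ exactly when $\sigma\in\Lambda$ and
$\omega(\sigma)=\alpha$.

\begin{Lem}\label{lem:br}
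The algebra $R(\D)$ has no $\alpha$-bracket unless $\D(\alpha)$ is as in {\rm (I)}
or {\rm (II)}. In these cases the $\alpha$-brackets, up to a nonzero scalar,
correspond bijectively to the combinations $b_\alpha$ for which
$\sigma_\alpha\in\Lambda$ and $\omega(\sigma_\alpha)=\alpha$.
\end{Lem}
\begin{proof}
The algebra $R^\alpha$ is spanned by the monomials in the $x_D$,
$D\notin\D(\alpha)$. Put $N=\pair{\omega(F)}\alpha$ and
$S=R\otimes_{R^\alpha}k$.

Suppose $N=0$. Then $\D(\alpha)\subset\D_c$, and $R$ is a polynomial ring over
$R^\alpha$ in the $x_D$, $D\in\D(\alpha)$. If an $\alpha$-bracket exists, then $S$
is smooth, so $\Gamma=1$. Hence there are two variables $x_+,x_-$, both of degree
$1$. The bracket is determined by $\{x_+,x_-\}$, which is a nonzero multiple of
a monomial in $R^\alpha$. Let $b_\alpha$ be its exponent. The bracket has weight
$-\sigma_\alpha$. Conversely, $\omega(\sigma_\alpha)=\alpha$ forces
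$|x_\pm|_\alpha=1$, and then this formula defines an $\alpha$-bracket.

Suppose $N>0$. Then $\D(\alpha)$ meets every $\D_p$. So $\D\setminus\D(\alpha)$
is finite and linearly independent in $\Xi$, and $R^\alpha$ is a polynomial ring.
We have $\rk\Xi=1+\#\D_c+\sum_p(\#\D_p-1)$. Therefore $\dim S=2$ exactly when
$\D(\alpha)$ is as in (II). Assume this, and write $y_p=x_{D_p}$, $m_p=m_{D_p}$.
The $y_p$ generate $R$ over $R^\alpha$.

Define an $R^\alpha$-bilinear bracket on the fraction field of $R$ by
$\{F_0,F_\infty\}_0=\prod_p(F_p/y_p)$. Almost all factors equal $1$. For $p\ne q$
we get
\begin{equation}\label{eq:jac}
\{y_p,y_q\}_0=c\prod_{s\ne p,q}(F_s/y_s),\qquad c\in K^\times .
\end{equation}
So this is a Poisson bracket on $R$. At a point of $\Spec S$ other than the
vertex at most one $y_p$ vanishes, so the bracket is nondegenerate there.

An $\alpha$-bracket is also nondegenerate away from the vertex. So it equals
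$b\{\cdot,\cdot\}_0$ with $b\in k$. Since $S$ is a domain, $b$ lies in the
fraction field of $R^\alpha$. It is homogeneous, hence a multiple of a Laurent
monomial. For each $D\notin\D(\alpha)$ one can choose $p,q$ so that $x_D$ does
not divide \eqref{eq:jac}. So $b\{\cdot,\cdot\}_0$ preserves $R$ exactly when the
exponent $b_\alpha$ of $b$ is nonnegative. Its weight is $-\sigma_\alpha$.

It remains to show that $b\{\cdot,\cdot\}_0$ satisfies Definition \ref{def:br}
when $\sigma_\alpha\in\Lambda$ and $\omega(\sigma_\alpha)=\alpha$. We have
$|y_p|_\alpha=N/m_p\in\ZZ$, and pairing with $\alpha^\vee$ gives
$$2=2N-\sum_p(N-N/m_p).$$
So at most three $m_p$ exceed $1$. They form one of the triples $(N,N,1)$,
$(2,2,N/2)$, or $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ with $N=12,24,60$ respectively.
By the classical theory \cite[Chapter 4]{Sp}, there is a subgroup of order $N$
in $\PGL_2(k)$ whose quotient map has ramification index $m_p$ over each $p$. The
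binary forms defining the reduced fibers have degrees $N/m_p$. They generate
$k[v_1,v_2]^\Gamma$, where $\Gamma$ is the commutator subgroup of the preimage of
this group in $\SL_2(k)$. After rescaling they satisfy the relations of the
$y_p$.

This gives a graded surjection $S\to k[v_1,v_2]^\Gamma$. It is an isomorphism,
since $S$ is a two-dimensional domain by \cite{HH}. Both brackets are
nondegenerate away from the vertex, so they are proportional. They become equal
after multiplying $v_1,v_2$ by a common scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $G/H$ have complexity one and satisfy \eqref{star}. Let $\D$ be its set of
colors. By L\"uroth's theorem, $K(G/H)^B=K(F_0/F_\infty)$ for coprime homogeneous
elements $F_0,F_\infty\in R$ of the same weight. The elements $F_p$, $p\in\PP^1$,
are nonconstant and pairwise coprime. Their factorizations define the sets $\D_p$
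and the multiplicities $m_D$. Let $\D_c$ consist of the remaining colors.

A Laurent monomial has weight zero exactly when it is a rational function of
$F_0/F_\infty$. So the group $\Xi$ embeds in $\X(T)\oplus\X(H)$, and it is
finitely generated. Since
$$\Xi/\ZZ F=\ZZ\D_c\oplus\bigoplus_p
\Big(\ZZ\D_p\Big/\ZZ\sum_{D\in\D_p}m_DD\Big),$$
the finiteness conditions of Definition \ref{def:sys}(1) hold. After rescaling
the $x_D$ we get a surjection $R(\D)\to R$. Both rings are domains of dimension
$\rk\Xi+1$, so it is an isomorphism. In particular $R$ is finitely generated.

Let $\Lambda$ be the kernel of the surjection $\Xi\to\X(H)$. Then $\omega$ maps
$\Lambda$ isomorphically onto the weight lattice. By Proposition \ref{prop:hom}
and Lemma \ref{lem:br}, the transvectants define combinations $b_\alpha$
satisfying the axioms. We obtain a system, unique up to the choice of a
coordinate on $\PP^1$.

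Conversely, a system defines $Q$, $R(\D)$ and, by Lemma \ref{lem:br}, an
$\alpha$-bracket for each $\alpha$, up to a scalar. The scalars do not matter: an
element $g\in T$ multiplies the $\alpha$-bracket by $\alpha(g)^{-1}$, and the
simple roots are linearly independent. Isomorphic systems give isomorphic
triples. Proposition \ref{prop:hom} now gives a unique conjugacy class of
subgroups $H$. We have $K(G/H)^B=K(F_0/F_\infty)$, so $G/H$ has complexity one.
The two constructions are mutually inverse.
\end{proof}

\section{Conventions and notation}
Algebras are commutative, and group actions on them are rational. Lie algebras
are denoted by fraktur letters. Their elements are identified with the
derivations, or vector fields, that they induce. Characters of $T$ are regarded
as characters of $\widehat T$ that are trivial on $Q$.

\medskip
\noindent
\begin{tabular}{p{2.6cm}p{9.4cm}}
$\X(M)$ & the character group of $M$\\
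$\pi_i$, $s_\alpha$ & the fundamental weights and the simple reflections\\
$U_\gamma$, $e_\gamma$ & the root subgroup and a root vector of a root $\gamma$\\
$L_\alpha$, $N_\alpha$ & the Levi subgroup of $P_\alpha$ containing $T$, and the
unipotent radical of $P_\alpha$\\
$B_\alpha$ & the Borel subgroup $TU_\alpha$ of $L_\alpha$\\
$\widehat M$ & the group $M\times Q$\\
$R_y$ & the localization $R[y^{-1}]$\\
$TX$ & the tangent bundle of $X$
\end{tabular}

\end{document}
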